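\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\def\E{\mathop\mathbb{E}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{{\huge Asymptotically Optimal Guarantees for Stochastic Knapsack with a Prescribed Item Order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ordered stochastic knapsack problem of Dean, Goemans and Vondr\'ak is studied. Items with known values and independent random sizes arrive in a prescribed order, each must be inserted or discarded before its size is seen, and the first overflow ends the process. The benchmark is the optimal adaptive policy, which also chooses the order. The worst-case ratio between the two was shown to be at most $9.5$ when the model was introduced, and this was recently lowered to $8.47$. We prove that the worst-case ratio converges to exactly $3$ as the mean sizes of the items become small, and that it lies between $3$ and $7/2$ for arbitrary items. If the overflowing item keeps its value, the ratio is exactly $3$ for arbitrary items. The constant $3$ is attained by a set of items that is selected in advance, without knowledge of the order, whereas the lower bound holds for policies that know the order and observe every size.
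\end{abstract}

\section{Introduction}

Scheduling jobs of uncertain length against a hard deadline has mostly been studied for a scheduler that may run the jobs in any order. In many systems the order is imposed from outside, and the only remaining decision is whether to admit each job. We consider the basic model of this situation. There is a knapsack of unit capacity and a sequence of items with known values and independent random sizes. The size of an item is revealed only after it is inserted, and the first item that does not fit ends the process. The goal is to maximize the expected value of the items that fit.

This is the \emph{ordered adaptive model} of Dean, Goemans and Vondr\'ak \cite{DGV08}. They showed that, whatever the order, one can collect a $1/9.5$ fraction of the value of the optimal fully adaptive policy. Barak and Talgam-Cohen \cite{BT26} improved the constant to $8.47$. Both results select a set of items and count its value only when the whole set fits. We are not aware of a lower bound stated for the ordered model.

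We call the ratio between the fully adaptive optimum and the ordered optimum the \emph{order gap}, and prove the following:
\begin{itemize}
\item When every item has mean truncated size at most $\epsilon$, the order gap is at most $3+\epsilon/(1-\epsilon)$. This is achieved by a policy that charges one price for capacity and a second price for the risk of overflow.
\item For every $\epsilon>0$ there are such instances with order gap arbitrarily close to $3$. Thus $3$ is the exact constant for small items.
\item For arbitrary items the order gap is at most $7/2$. This is achieved by a two-price policy with a delayed start.
\end{itemize}

The constant $3$ has a simple interpretation. A policy that controls the order can earn in three ways, one after another: from items that take almost no space, from filling the knapsack, and from risking the one overflow that it is allowed. A bad order makes these three sources mutually exclusive.

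We also consider the convention in which the overflowing item keeps its value, and show that the worst-case order gap is then exactly $3$ with no assumption on the items. Under the standard convention and with large items, we do not determine the exact constant within the interval $[3,7/2]$.

\subsection{Prior Work}

When a non-adaptive policy may choose its own order, the adaptivity gap is at most $4$ \cite{DGV08} and at least $1+1/e$ \cite{BT26}. The upper bounds in \cite{DGV08} rest on the fact that any policy inserts items of expected total truncated size at most $2$. Sharper relaxations were given by Ma \cite{Ma18} and by Blado, Hu and Toriello \cite{BHT16}. Our Proposition \ref{prop:dual} is the dual form of the relaxation in \cite{BHT16}, and we include its short proof for completeness.

Choosing a price that equals the total surplus above it is a standard device for prophet inequalities \cite{SC84,DFKL20}. In the knapsack prophet inequalities of \cite{DFKL20,JMZ22}, the size of an item is seen before the decision is made. The closest work in which it is seen afterwards is that of Yoshinaga and Kawase \cite{YK23}. For items of total mean size at most $1$, they accept every item with probability $1/3$, or with probability $1/2$ if the overflowing item counts. On top of the relaxation of \cite{DGV08}, which doubles the capacity, these probabilities correspond to factors of $6$ and $4$. We avoid the doubling by pricing overflow separately, so that it costs an additive $1$ in the ratio.

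Our lower bound uses items that are usually tiny and occasionally fill the remaining space exactly. Items of this kind appear in \cite{BBC25} for knapsack problems with costs, and perturbed Bernoulli items appear in \cite{BT26}. Aleman Espinosa and Swamy \cite{AS24} present a geometric family of such items in reverse order to show that the order gap is unbounded when values may be correlated with sizes. We place such a family between two other groups of items to obtain the tight constant for deterministic values.

\section{Problem Setup}

There are $n$ items. Item $i$ has a value $v_i\ge 0$ and a random size $s_i\ge 0$. The sizes are independent, and their distributions are known and finitely supported.\footnote{Finite support is only a convenience. For general distributions, let the set $\mathcal{C}_i$ of Section \ref{sec:price} be a finite subset of $[0,1]$ on which the pairs $(p_i(c),\mu_i(c))$ approximate all such pairs to within $\eta$. Proposition \ref{prop:dual} then holds up to an additive $O(\eta)$ for bounded prices, and the other arguments are unchanged. Letting $\eta\to0$ gives the same bounds on the order gap.} An inserted item \emph{fits} if the total size inserted so far, including its own, is at most $1$. An item that fits earns its value. The first item that does not fit earns nothing and ends the process, and earlier earnings are kept.

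A \emph{fully adaptive} policy may insert any unused item next, based on the sizes seen so far. Its optimal expected value is denoted by $A$. An \emph{ordered} policy meets the items in the order $1,2,\ldots,n$ and must insert or permanently discard each one. It knows the whole instance, including the order, and sees the size of every item that it inserts. Its optimal expected value is denoted by $V$. The order gap is $A/V$.

We use two measures of how large the items are:
\begin{equation}
\bar\mu_i=\E[\min(s_i,1)],\qquad w_{\max}=\max_i\, v_i\Pr\{s_i\le 1\}.
\end{equation}
As in \cite{DGV08}, an instance is \emph{$\epsilon$-small} if $\bar\mu_i\le\epsilon$ for all $i$. A small item may still have a large realized size. We assume $w_{\max}>0$, since otherwise $A=0$. We write $\E[X;B]$ for the expectation of $X$ times the indicator of the event $B$, and $x^+=\max(x,0)$.

\section{Optimal \& Price-based Policies}

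This section describes the optimal ordered policy and the two simpler policies that we analyze.

\subsection{The Optimal Ordered Policy}

Let $V_k(x)$ be the optimal expected value from items $k,\ldots,n$ when the remaining capacity is $x$. Then $V_{n+1}=0$,
\begin{equation}\label{eq:dp}
V_k(x)=\max\Big\{V_{k+1}(x),\ \E\big[v_k+V_{k+1}(x-s_k);\ s_k\le x\big]\Big\},
\end{equation}
and $V=V_1(1)$. Our lower bound applies to this policy. The policies used for the upper bounds never look at the remaining capacity.

\subsection{The Two-price Policy}
\label{sec:price}

Let $a\ge0$ be a price for overflow and $b\ge 0$ a price per unit of capacity. Let $\mathcal{C}_i$ be the set of support points of $s_i$ in $[0,1]$. We call its elements \emph{levels}. For a level $c$, define
\begin{equation}
p_i(c)=\Pr\{s_i\le c\},\qquad \mu_i(c)=\E[\min(s_i,c)],\qquad w_i(c)=v_i\,p_i(c)-a\,(1-p_i(c)).
\end{equation}
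If item $i$ is inserted when the remaining capacity is $c$, then $\mu_i(c)$ is the expected capacity that it uses, and $w_i(c)$ is its expected value net of the overflow charge. The \emph{surplus} of item $i$ and the total surplus are
\begin{equation}\label{eq:surplus}
e_i(a,b)=\max\Big\{0,\ \max_{c\in\mathcal{C}_i}\big[w_i(c)-b\,\mu_i(c)\big]\Big\},\qquad D(a,b)=\sum_{i=1}^n e_i(a,b),
\end{equation}
with $e_i=0$ if $\mathcal{C}_i$ is empty. Both are continuous and non-increasing in each price. Any pair of prices bounds the fully adaptive optimum \cite{BHT16}.

\vspace{6pt}
\begin{proposition}\label{prop:dual}
For all $a,b\ge0$, we have $A\le a+b+D(a,b)$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:dual}.
\end{IEEEproof}
\vspace{6pt}

The \emph{two-price policy} inserts the items of
\begin{equation}
K(a,b)=\{i:\ e_i(a,b)>0\}
\end{equation}
as they arrive, and discards all others. For $i\in K(a,b)$, a \emph{best level} is one that attains the maximum in \eqref{eq:surplus}. If the prices are high enough, the policy collects the total surplus.

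\vspace{6pt}
\begin{proposition}\label{prop:collect}
Suppose that $D(a,b)\le a$ and that every $i\in K(a,b)$ has a best level $c_i$ with
\begin{equation}\label{eq:cover}
b\,\mu_i(c_i)+D(a,b)\le b.
\end{equation}
Then the two-price policy earns at least $D(a,b)$ in expectation. This holds for every order, even if each next item is chosen by an adversary who has seen the sizes of the items inserted so far.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:collect}.
\end{IEEEproof}

\subsection{The Delayed Two-price Policy}

A tiny early item can prevent a large and valuable later item from fitting. It can therefore pay to keep the knapsack empty for a while. The \emph{delayed two-price policy} $\pi(k,a,b)$ discards items $1,\ldots,k-1$, inserts item $k$, and then inserts every later item of $K(a,b)$. For fixed $a$ the sets $K(a,b)$ are nested, so there are at most $n(n+1)$ distinct policies of this form.

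\section{Performance Guarantees}

We first treat small items, for which the upper and lower bounds match, and then remove the assumption on the items.

\subsection{Small Items: Asymptotic Optimality of the Two-price Guarantee}

We choose the prices so that the three terms in Proposition \ref{prop:dual} are nearly equal. Each equation for $a$ below has a unique solution, because its left side is continuous, non-negative and non-increasing in $a$.

\vspace{6pt}
\begin{theorem}\label{thm:small}
The following hold for every order.
\begin{enumerate}
\item[(a)] Let the instance be $\epsilon$-small with $\epsilon<1$, and let $a$ solve $D\big(a,\frac{a}{1-\epsilon}\big)=a$. The two-price policy with $b=\frac{a}{1-\epsilon}$ earns at least
\begin{equation}
\frac{A}{3+\frac{\epsilon}{1-\epsilon}}.
\end{equation}
\item[(b)] For an arbitrary instance, let $a$ solve $D(a,a+w_{\max})=a$. The two-price policy with $b=a+w_{\max}$ earns at least $(A-w_{\max})/3$.
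\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:small}.
\end{IEEEproof}
\vspace{6pt}

Thus the order gap is at most $3+o(1)$ when the mean truncated sizes are small, and also when the values are small compared with $A$. In both cases the selected set does not depend on the order and is found by solving one monotone equation. The next theorem shows that no ordered policy has a better guarantee, even when both kinds of smallness hold together.

\vspace{6pt}
\begin{theorem}\label{thm:lower}
For every integer $m\ge2$, with $\delta=1/m$, there is a $2\delta$-small instance in which every item has value $\delta$ and
\begin{equation}
A\ge 3-3\delta,\qquad V\le 1+\delta.
\end{equation}
Consequently, the supremum $G(\epsilon)$ of the order gap over $\epsilon$-small instances satisfies
\begin{equation}\label{eq:limit}
3\le G(\epsilon)\le 3+\frac{\epsilon}{1-\epsilon},\qquad 0<\epsilon<1.
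\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:lower}.
\end{IEEEproof}
\vspace{6pt}

The instance has one group of items for each term in Proposition \ref{prop:dual}. A fully adaptive policy earns about $1$ from each group. In the prescribed order, almost every unit earned from the first two groups costs an equal probability of overflow, and an overflow forfeits the third group. Hence, in the worst case over small items, knowing the order and solving \eqref{eq:dp} gives no asymptotic advantage over a fixed set.

\subsection{Arbitrary Items: The Delayed Two-price Policy}

Taking the better of the policy in Theorem \ref{thm:small}(b) and the best single item gives an order gap of at most $4$ for all instances. A delayed start improves this constant. Let $a>0$ solve
\begin{equation}\label{eq:choice}
\min_{3a/2\,\le\, b\,\le\, 7a/3}\big[a+b+D(a,b)\big]=\frac{7a}{2}.
\end{equation}
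A solution exists because the left side divided by $a$ is continuous in $a$, tends to infinity as $a\to0$, and tends to $5/2$ as $a\to\infty$.

\vspace{6pt}
\begin{theorem}\label{thm:general}
For every instance and every order, there are an index $k$ and a price $b\in[3a/2,7a/3]$ such that $\pi(k,a,b)$ earns at least $a$. In particular,
\begin{equation}
A\le \frac72\,V.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:general}.
\end{IEEEproof}
\vspace{6pt}

The proof tracks what is at stake when an item overflows, namely its own net value together with the surplus of all later items. If every stake is moderate, inserting all selected items is good enough. Otherwise we lower the capacity price until the first large stake appears. At that price there are two possibilities. If the selected items are likely to use much of the capacity, inserting all of them again suffices. If they are not, it suffices to start at the item with the large stake.

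\section{The Value of the Overflowing Item}

In scheduling terms, the standard convention pays for a job that \emph{finishes} by the deadline. One may instead pay for every job that \emph{starts} by the deadline. The overflowing item then earns its value, although it still ends the process. Let $A'$ and $V'$ be the fully adaptive and ordered optima under this convention.

\vspace{6pt}
\begin{theorem}\label{thm:start}
Let $a$ solve $\sum_i(v_i-a\bar\mu_i)^+=a$. If the overflowing item keeps its value, then inserting the items with $v_i>a\bar\mu_i$ earns at least $A'/3$ for every order. Moreover, the supremum of $A'/V'$ over all instances is exactly $3$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:start}.
\end{IEEEproof}
\vspace{6pt}

The distance between the constants of Theorems \ref{thm:lower} and \ref{thm:general} therefore comes only from the lost value of one large item. Table \ref{tbl:summary} collects the results.

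\begin{table}[h]
\centering
\caption{Worst-case order gap}\label{tbl:summary}
\begin{tabular}{|l||c|c|}
\hline
setting & lower bound & upper bound\\ \hline
$\epsilon$-small items & $3$ & $3+\epsilon/(1-\epsilon)$\\ \hline
arbitrary items & $3$ & $7/2$ \ (previously $8.47$ \cite{BT26})\\ \hline
arbitrary items, overflowing item counts & $3$ & $3$\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}

We have determined the worst-case cost of a prescribed order in the stochastic knapsack problem with small items. It is a factor of $3$, and a fixed set chosen by two prices attains it. The same constant is exact for arbitrary items when the overflowing item keeps its value. Under the standard convention, a delayed start gives a factor of $7/2$ for arbitrary items.

It remains open whether the factor is $3$ in this last case as well. Proposition \ref{prop:dual} uses the capacity constraint only in expectation, and so it ignores which large outcomes can occur together. A sharp result for large items may require a bound on $A$ that retains this information.

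\appendices

\section{Proof of Proposition \ref{prop:dual}}
\label{app:dual}

For every item $i$ and every $x\in[0,1]$,
\begin{equation}\label{eq:dualstep}
v_i\Pr\{s_i\le x\}\le e_i(a,b)+a\Pr\{s_i>x\}+b\,\E[\min(s_i,x)].
\end{equation}
Indeed, if no level is at most $x$, the left side is zero. Otherwise let $c$ be the largest level with $c\le x$. Then $\Pr\{s_i\le x\}=p_i(c)$ and $\E[\min(s_i,x)]\ge\mu_i(c)$, so \eqref{eq:dualstep} follows from \eqref{eq:surplus}.

Consider any fully adaptive policy. When it inserts item $i$ with remaining capacity $x$, the size $s_i$ is independent of the history. We may therefore sum \eqref{eq:dualstep} over the insertions and take expectations. On every sample path, each item is inserted at most once, at most one insertion overflows, and the quantities $\min(s_i,x)$ sum to at most $1$. Hence the expected value is at most $D(a,b)+a+b$.

\section{Proof of Proposition \ref{prop:collect}}
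\label{app:collect}

The following lemma replaces an item by one with value $w_i(c)$ and size $\min(s_i,c)$. It is also used in Appendix \ref{app:general}.

\vspace{6pt}
\begin{lemma}\label{lem:truncate}
Let $c\in\mathcal{C}_i$ and $t=\min(s_i,c)$. Let $\phi$ be a function on $[0,1]$ with $\phi\le a$. For all $x\in[0,1]$,
\begin{equation}
\E\big[v_i+\phi(x-s_i);\ s_i\le\min(c,x)\big]\ \ge\ \E\big[w_i(c)+\phi(x-t);\ t\le x\big].
\end{equation}
\end{lemma}
\begin{IEEEproof}
If $x<c$, the two events coincide, $t=s_i$ on them, and $v_i\ge w_i(c)$. If $x\ge c$, then $t\le x$ always, and the left side minus the right side equals
\[
v_i\,p_i(c)-w_i(c)-(1-p_i(c))\,\phi(x-c)=(1-p_i(c))\big(a-\phi(x-c)\big)\ge0 .
\]
\end{IEEEproof}
\vspace{6pt}

For $J\subseteq K(a,b)$, let $D_J=\sum_{i\in J}e_i(a,b)$. We show by induction on $|J|$ that inserting the items of $J$ with remaining capacity $x\in[0,1]$, in any adaptively chosen order, earns at least
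\begin{equation}\label{eq:linear}
D_J-b(1-x).
\end{equation}
This is clear for $J=\emptyset$. Otherwise let $i$ be the first item presented, and put
\[
t=\min(s_i,c_i),\qquad w=w_i(c_i)=b\,\E[t]+e_i(a,b),\qquad \phi(y)=D_{J\setminus\{i\}}-b(1-y).
\]
Then $\phi\le D(a,b)\le a$ on $[0,1]$. Earnings are non-negative, so we may ignore the outcomes with $s_i>c_i$. By the induction hypothesis and Lemma \ref{lem:truncate}, the expected value is at least
\[
\E\big[w+D_{J\setminus\{i\}}-b(1-x+t);\ t\le x\big].
\]
On the event $t>x$, the integrand is at most $b\,\E[t]+D_J-b$, which is non-positive by \eqref{eq:cover}. Removing the restriction $t\le x$ therefore cannot increase the expectation, and the unrestricted expectation equals \eqref{eq:linear}. Taking $J=K(a,b)$ and $x=1$ proves the proposition.

\section{Proof of Theorem \ref{thm:small}}
\label{app:small}

In both parts $D(a,b)=a$. Let $i\in K(a,b)$ have best level $c_i$.
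\begin{enumerate}
\item[(a)] Since $\mu_i(c_i)\le\bar\mu_i\le\epsilon$, we have $b\,\mu_i(c_i)+D(a,b)\le b\epsilon+a=b$. By Proposition \ref{prop:collect}, the policy earns at least $a$. By Proposition \ref{prop:dual},
\[
A\le 2a+\frac{a}{1-\epsilon}=\Big(3+\frac{\epsilon}{1-\epsilon}\Big)a .
\]
\item[(b)] Since the surplus of $i$ is positive, $b\,\mu_i(c_i)\le w_i(c_i)\le w_{\max}$. Thus \eqref{eq:cover} holds, and the policy earns at least $a$. By Proposition \ref{prop:dual}, $A\le 3a+w_{\max}$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:lower}}
\label{app:lower}

Let $N=m^2$ and $r_k=\delta\,3^{k-1-N}$ for $k=1,\ldots,N+1$. Thus $r_{k+1}=3r_k$ and $r_{N+1}=\delta$. There are three groups of items, all of value $\delta$:
\begin{itemize}
\item $m$ items of type $X$, each of deterministic size $r_1/m$;
\item items $Y_1,\ldots,Y_N$, where $Y_k$ has size $1-r_k$ (its \emph{large} size) with probability $\delta$, and size $2r_k$ otherwise;
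\item $N$ items of type $Z$, each of size $2$ with probability $\delta$, and size $0$ otherwise.
\end{itemize}
Every item has $\bar\mu_i\le2\delta$. The prescribed order is: all items of type $Z$, then $Y_N,Y_{N-1},\ldots,Y_1$, then all items of type $X$.

\begin{enumerate}
\item[(i)] We first bound $A$ from below. Insert all items of type $X$. This earns $1$ and uses capacity $r_1$. Then insert $Y_1,Y_2,\ldots$ until one takes its large size or none is left. Since $r_k+2r_k=r_{k+1}$, the used capacity is exactly $r_k$ when $Y_k$ is inserted, so $Y_k$ always fits. This phase earns
\[
\sum_{k=1}^N\delta(1-\delta)^{k-1}=1-(1-\delta)^N .
\]
Finally insert the items of type $Z$, which earns $(1-\delta)\big(1-(1-\delta)^N\big)$. Since $(1-\delta)^N\le e^{-m}\le\delta$,
\[
A\ge 1+(2-\delta)(1-\delta)\ge 3-3\delta .
\]

\item[(ii)] We now bound $V$ from above. Fix any ordered policy. Call an insertion \emph{exposed} if the item has type $Z$, or if it is an item $Y_j$ and some $Y_k$ has already been inserted. In the second case $k>j$, so the used capacity is at least $\min(2r_k,1-r_k)=2r_k>r_j$, and the large size of $Y_j$ does not fit. Thus every exposed insertion overflows with conditional probability at least $\delta$.

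Let $M$ be the number of exposed insertions, and let $q$ be the probability of an overflow before the items of type $X$ are reached. There is at most one overflow, so $\delta\,\E[M]\le q$. At most one insertion from the first two groups is not exposed. These groups therefore earn at most $\delta\,\E[M]+\delta\le q+\delta$. The items of type $X$ have total value $1$ and are reached with probability $1-q$. Hence
\[
V\le (q+\delta)+(1-q)=1+\delta .
\]
\end{enumerate}

For fixed $\epsilon$, the instance is $\epsilon$-small for all large $m$, so $G(\epsilon)\ge3$. The upper bound in \eqref{eq:limit} follows from Theorem \ref{thm:small}(a).

\section{Proof of Theorem \ref{thm:general}}
\label{app:general}

By Proposition \ref{prop:dual} and \eqref{eq:choice}, $A\le 7a/2$. It remains to find a policy that earns at least $a$. Scale the values and prices so that $a=1$, and suppose for a contradiction that
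\begin{equation}\label{eq:contra}
\text{every policy }\pi(k,1,b)\text{ with }b\in I=[3/2,\,7/3]\text{ earns less than }1 .
\end{equation}
We drop the argument $a$ from the notation and write $D_k(b)=\sum_{j\ge k}e_j(b)$. By \eqref{eq:choice},
\begin{equation}\label{eq:Dlower}
D_1(b)\ge \tfrac52-b,\qquad b\in I .
\end{equation}
A policy that starts at item $k$ earns at least $v_k\Pr\{s_k\le1\}$. Hence \eqref{eq:contra} gives $w_k(c)<1$ for all $k$ and all $c\in\mathcal{C}_k$.

For a fixed $b\in I$, let $R_k(x)$ be the expected value of inserting the items $j\ge k$ of $K(b)$ in order, with remaining capacity $x$. Either there are no such items, or $R_k(1)$ is the value of a policy in \eqref{eq:contra}. Thus $0\le R_k(x)\le R_k(1)<1$ for $x\in[0,1]$, and Lemma \ref{lem:truncate} applies with $\phi=R_{k+1}$.

Given a best level $c_j$ for each $j\in K(b)$, put
\[
t_j=\min(s_j,c_j),\qquad w_j=w_j(c_j)=b\,\E[t_j]+e_j(b),\qquad S_k=\sum_{j\in K(b),\ j\ge k}t_j .
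\]
Lemma \ref{lem:truncate} gives
\begin{equation}\label{eq:rec}
R_j(x)\ge\E\big[w_j+R_{j+1}(x-t_j);\ t_j\le x\big],\qquad j\in K(b).
\end{equation}

We use two definitions. An item $j\in K(b)$, with its chosen level, is \emph{safe} if
\[
w_j+D_{j+1}(b)\le \tfrac43 .
\]
A pair $(k,c)$ with $c\in\mathcal{C}_k$ is \emph{critical at $b$} if
\begin{equation}\label{eq:critical}
w_k(c)-b\,\mu_k(c)=e_k(b)\qquad\text{and}\qquad w_k(c)+D_{k+1}(b)\ge \tfrac43 .
\end{equation}
The item of a critical pair may have zero surplus. An item of $K(b)$ that belongs to no critical pair is safe with any best level.

\vspace{6pt}
\begin{lemma}\label{lem:profile}
Let $b\in I$, and suppose that all items $j\ge k$ of $K(b)$ are safe. Then, for all $x\in[0,1]$,
\begin{equation}\label{eq:profile}
R_k(x)\ \ge\ \E\big[D_k(b)+bS_k;\ S_k\le x\big]+\Big(D_k(b)+bx-\tfrac43\Big)^+\Pr\{S_k>x\}.
\end{equation}
\end{lemma}
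\begin{IEEEproof}
We prove two bounds, whose maximum is the right side of \eqref{eq:profile}.

First, since $w_j\ge0$, backward induction with \eqref{eq:rec} gives
\[
R_k(x)\ \ge\ \Big(\sum_{j\in K(b),\ j\ge k}w_j\Big)\Pr\{S_k\le x\}\ =\ \big(D_k(b)+b\,\E[S_k]\big)\Pr\{S_k\le x\}.
\]
Conditioning on $S_k\le x$ cannot increase the mean of $S_k$. Therefore $R_k(x)\ge\E[D_k(b)+bS_k;\ S_k\le x]$.

Second, let $\psi(x,S)=bS$ if $S\le x$, and $\psi(x,S)=bx-\frac43$ otherwise. We claim that
\[
R_j(x)\ge D_j(b)+\E[\psi(x,S_j)],\qquad k\le j\le n+1 .
\]
Both sides vanish for $j=n+1$. If $j\notin K(b)$, neither side changes between $j+1$ and $j$. Now let $j\in K(b)$. On the event $t_j\le x$ we have $\psi(x-t_j,S_{j+1})=\psi(x,S_j)-bt_j$. By \eqref{eq:rec}, the induction hypothesis and independence,
\[
R_j(x)\ge\E\big[w_j+D_{j+1}(b)+\psi(x,S_j)-bt_j;\ t_j\le x\big].
\]
On the event $t_j>x$, the integrand equals $w_j+D_{j+1}(b)-\frac43-b(t_j-x)$, which is non-positive because $j$ is safe. We may thus remove the restriction. The claim follows from $w_j-b\,\E[t_j]=e_j(b)$.
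\end{IEEEproof}

\vspace{6pt}
\begin{lemma}\label{lem:start}
Let $(k,c)$ be critical at $b\in I$, and suppose that all items $j>k$ of $K(b)$ are safe. Suppose also that either $b=7/3$ or
\begin{equation}\label{eq:light}
\E\big[\min\big(bS_{k+1},\ b-\tfrac43\big)\big]\le b-\tfrac32 .
\end{equation}
Then $\pi(k,1,b)$ earns at least $1$.
\end{lemma}
\begin{IEEEproof}
Write $w=w_k(c)$, $t=\min(s_k,c)$, $\tau=bt$ and $S=S_{k+1}$. The variables $\tau$ and $S$ are independent. By \eqref{eq:critical}, $0\le\E[\tau]\le w<1$.

By Lemma \ref{lem:truncate}, the policy earns at least $w+\E[R_{k+1}(1-t)]$. By Lemma \ref{lem:profile} and the inequality $w+D_{k+1}(b)\ge\frac43$, this is at least $\E[\Xi]$, where
\[
\Xi=\begin{cases}\frac43+bS, & t+S\le1,\\ \max(w,\ b-\tau), & t+S>1.\end{cases}
\]
Define
\[
d=b-\tfrac43\in[\tfrac16,1],\qquad y=\tfrac43-w,\qquad u=b-w,\qquad z=\min(1,\,bS/d),\qquad P=\E[z].
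\]

\emph{Separating $\tau$ from $S$.} We claim that
\begin{equation}\label{eq:split}
\Xi\ \ge\ w+z\,(u-\tau)^++(1-z)\,y\,\mathbf{1}\{\tau\le\tfrac43\}.
\end{equation}
If $t+S\le1$, then $\Xi\ge\frac43+dz=w+zu+(1-z)y$, which implies \eqref{eq:split}. If $t+S>1$, then $\Xi=w+(u-\tau)^+$. In that case either $z=1$, or $bS<d$ and hence $\tau>b-bS>\frac43$. Either way the last term of \eqref{eq:split} vanishes, and the claim holds. By independence,
\[
\E[\Xi]\ge w+\E[h(\tau)],\qquad h(\tau)=P\,(u-\tau)^++(1-P)\,y\,\mathbf{1}\{\tau\le\tfrac43\}.
\]

\emph{A linear lower bound on $h$.} Let $\ell(\tau)=y\,(1-\frac34\tau)$. Let $\theta=1$ if $w^2\le\frac89$, and $\theta=\frac{8}{9w^2}$ otherwise. We claim that $h\ge\theta\ell$ on $[0,\infty)$. For $\tau>\frac43$ this holds because $\ell(\tau)<0\le h(\tau)$. On $[0,\frac43]$ we have $\ell\ge0$, and there are two cases.
\begin{enumerate}
\item[(i)] Suppose $w\le d$, that is, $u\ge\frac43$. This includes the case $b=7/3$, where $d=1$. Since $y\le\frac43$, we have $u-\tau\ge\frac43-\tau\ge\ell(\tau)$. Also $y\ge\ell(\tau)$. Hence $h\ge\ell\ge\theta\ell$.
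\item[(ii)] Suppose $w>d$, so that $0<u<\frac43$. Then $b<7/3$, and \eqref{eq:light} reads $dP\le d-\frac16$, that is, $1-P\ge\frac{1}{6d}$. The function $h$ is affine on $[0,u]$ and constant on $[u,\frac43]$, and $\ell$ is affine and decreasing. It therefore suffices to compare them at $0$ and at $u$. Since $u\ge y$, we have $h(0)\ge y=\ell(0)$. Since $d(w-d)\le w^2/4$,
\[
\theta\,\ell(u)=\frac34\,\theta\,y\,(w-d)\ \le\ \frac34\cdot\frac{8}{9w^2}\cdot y\cdot\frac{w^2}{4d}\ =\ \frac{y}{6d}\ \le\ (1-P)\,y=h(u).
\]
\end{enumerate}

\emph{Taking expectations.} Since $\E[\tau]\le w$,
\[
\E[\Xi]\ \ge\ w+\theta\,\ell(w)\ =\ w+\tfrac34\,\theta\,y^2 .
\]
If $\theta=1$, then $y^2=\big((1-w)+\frac13\big)^2\ge\frac43(1-w)$, so $\E[\Xi]\ge1$. Otherwise $w>0.94$, $\theta\ge\frac89$ and $y\ge\frac13$, so $\E[\Xi]>0.94+\frac{2}{27}>1$.
\end{IEEEproof}
\vspace{6pt}

We now derive the contradiction in four steps.

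\begin{enumerate}
\item[(i)] \emph{There is no critical pair at $b=7/3$.} Otherwise take one with the largest index $k$. All later items of $K(b)$ are safe, so Lemma \ref{lem:start} contradicts \eqref{eq:contra}.

\item[(ii)] \emph{If all items of $K(b)$ are safe for some $b\in I$ and some choice of best levels, then}
\begin{equation}\label{eq:whole}
\E\big[\min\big(bS_1,\ b-\tfrac43\big)\big]<b-\tfrac32 .
\end{equation}
Indeed, Lemma \ref{lem:profile} with $k=1$ and $x=1$, together with \eqref{eq:Dlower}, gives
\begin{align*}
1>R_1(1)&\ge D_1(b)+\E[bS_1;\ S_1\le1]+\big(b-\tfrac43\big)\Pr\{S_1>1\}\\
&\ge\tfrac52-b+\E\big[\min\big(bS_1,\ b-\tfrac43\big)\big].
\end{align*}

\item[(iii)] \emph{There is a largest price $b^*\in I$ with a critical pair, and $b^*<7/3$.} Inequality \eqref{eq:whole} is impossible at $b=3/2$, so some pair is critical at that price. There are finitely many pairs, and for each of them \eqref{eq:critical} defines a closed set of prices. Hence $b^*$ exists, and $b^*<7/3$ by (i).

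\item[(iv)] \emph{At $b^*$, best levels can be chosen so that all items of $K(b^*)$ are safe.} Let $j\in K(b^*)$. For $b$ slightly above $b^*$, the item $j$ still belongs to $K(b)$, and it is safe because no pair is critical at $b$. Since $\mathcal{C}_j$ is finite, one level $c_j$ is best along a sequence of prices decreasing to $b^*$. By continuity, $c_j$ is a best level at $b^*$ and $w_j(c_j)+D_{j+1}(b^*)\le\frac43$.
\end{enumerate}

Use the levels from (iv), and let $(k,c)$ be critical at $b^*$. By (ii), inequality \eqref{eq:whole} holds at $b^*$. Since $S_{k+1}\le S_1$, so does \eqref{eq:light}. Lemma \ref{lem:start} then shows that $\pi(k,1,b^*)$ earns at least $1$, which contradicts \eqref{eq:contra}.

\section{Proof of Theorem \ref{thm:start}}
\label{app:start}

Let $e_i=(v_i-a\bar\mu_i)^+$, so that $\sum_ie_i=a$. The equation has a unique solution $a\ge0$, because its left side is continuous, non-negative and non-increasing in $a$.

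\begin{enumerate}
\item[(i)] We first show $A'\le3a$. Let $L$ be the set of items inserted by a fully adaptive policy. The event $\{i\in L\}$ is independent of $s_i$, and $\sum_{i\in L}\min(s_i,1)\le2$ on every sample path. Hence $\E\big[\sum_{i\in L}\bar\mu_i\big]\le2$, as in \cite{DGV08}. Since $v_i\le e_i+a\bar\mu_i$, the policy earns at most $a+2a$.

\item[(ii)] We next show that the stated policy earns at least $a$. For a subset $J$ of the selected items, let $D_J=\sum_{i\in J}e_i$. We claim that inserting $J$ in any order, with remaining capacity $x\in[0,1]$, earns at least $D_J-a(1-x)$. This is clear for $J=\emptyset$. Otherwise let $i$ be the first item and put $t=\min(s_i,1)$. By induction on $|J|$, the expected value is at least
\[
v_i+\E\big[D_{J\setminus\{i\}}-a(1-x+t);\ s_i\le x\big].
\]
When $s_i>x$ we have $t\ge x$, so the integrand is at most $D_{J\setminus\{i\}}-a\le0$. Removing the restriction gives the lower bound $v_i-a\bar\mu_i+D_{J\setminus\{i\}}-a(1-x)=D_J-a(1-x)$. For the full selected set and $x=1$, this equals $a$.

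\item[(iii)] Finally, consider the instance of Appendix \ref{app:lower}. There $A'\ge A\ge3-3\delta$. The bound on ordered policies in that appendix credits every inserted item with its full value, so it also gives $V'\le1+\delta$. Letting $\delta\to0$ shows that the supremum of $A'/V'$ is $3$.
\end{enumerate}

\end{document}
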